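\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Restriction and convolution powers]{A short proof of Chen's restriction theorem\\ for convolution powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Chen's Fourier restriction theorem for convolution powers, in its full range, from the Hausdorff--Young inequality, without regularizing the measure or estimating any convolution.
\end{abstract}
\maketitle

\section*{Introduction}
For an integrable function $f$ and a finite complex Borel measure $\nu$ on $\mathbb R^d$, write
$$\hat f(\xi)=\int e^{-2\pi i\langle \xi,x\rangle}f(x)\,dx,\qquad
\hat\nu(x)=\int e^{-2\pi i\langle \xi,x\rangle}\,d\nu(\xi).$$
The restriction problem for a Borel probability measure $\mu$ is to find the exponents for which
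\begin{equation}\label{restriction}
\|\hat f\|_{L^q(\mu)}\le C\|f\|_p,\qquad \forall f\in\mathcal S(\mathbb R^d).
\end{equation}
Throughout, $\|\cdot\|_p$ refers to Lebesgue measure, and $p'$ is the exponent conjugate to $p$.

The classical sufficient condition is the general Stein--Tomas theorem of Mockenhaupt \cite{mockenhaupt} and Mitsis \cite{mitsis}, whose endpoint is due to Bak and Seeger \cite{bak-seeger}. It requires decay of $\hat\mu$ and a bound on the measure of balls. Chen \cite{chen} found a criterion that involves only the $n$-fold convolution $\mu^{*n}$. It applies to the singular measures constructed by K\"orner \cite{korner}, Chen and Seeger \cite{chen-seeger}, and Shmerkin and Suomala \cite{shmerkin-suomala}, and can give a larger range of exponents. Multilinear versions were obtained by Trainor \cite{trainor} for bounded convolutions, and by Oliveira and de Orellana \cite[Proposition 3.4]{oliveira-orellana} for convolutions in $L^r$. The purpose of this note is to simplify the proof of Chen's theorem.

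\begin{theorem}[Chen]\label{theorem}
Suppose that $\mu$ is a Borel probability measure on $\mathbb R^d$ and that $\mu^{*n}$ has a density $w\in L^r(\mathbb R^d)$, where $n\ge1$ and $1\le r\le\infty$. Then \eqref{restriction} holds whenever
\begin{equation}\label{range}
p'\ge n\max(2,r')\qquad\text{and}\qquad 1\le q\le\frac{p'}{nr'}.
\end{equation}
For $p>1$ one can take $C=\|w\|_r^{r'/p'}$. For $p=1$ one can take $C=1$, and any $1\le q\le\infty$ is allowed.
\end{theorem}

The first condition in \eqref{range} reads $p\le\frac{2n}{2n-1}$ for $r\ge2$ and $p\le\frac{nr'}{nr'-1}$ for $r\le2$, so this is the whole range of \cite[Theorem 1]{chen}.

\medskip
\noindent{\it Remarks.}
(i) Like Chen, who follows Rudin \cite{rudin} and Fefferman \cite{fefferman}, we pass to the dual estimate and consider the $n$th power of $\widehat{g\mu}$. Chen applies the Hausdorff--Young inequality to this power, and the main part of his proof is the resulting estimate for the density of $(g\mu)^{*n}$. He mollifies $\mu$, writes the convolution as an integral over the fibres $\xi_1+\dots+\xi_n=\xi$, and applies H\"older's inequality on each fibre and then across the fibres. Young's inequality and a weak limit remove the mollifier. For $n=2$, $r=\infty$, he also records a referee's derivation of the convolution estimate by bilinear interpolation.

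(ii) We apply the Hausdorff--Young inequality to a test function instead, and no convolution estimate is then needed. The reason is that the adjoint of averaging over the fibres is the substitution $F\mapsto F(\xi_1+\dots+\xi_n)$. This is an isometry from $L^q(\mu^{*n})$ into $L^q(\mu^{\otimes n})$, because
\begin{equation}\label{definition}
\int|F(\xi_1+\dots+\xi_n)|^q\,d\mu^{\otimes n}=\int|F|^q\,d\mu^{*n}
\end{equation}
is the definition of $\mu^{*n}$. The mollifier, the limit, Young's inequality and the fibre integrals all disappear, and no interpolation or disintegration of measures takes their place.

(iii) What the argument shows is that a restriction estimate for $\mu^{*n}$ implies one for $\mu$, whether or not $\mu^{*n}$ has a density (see Proposition \ref{root}). Thus Theorem \ref{theorem} reduces to its case $n=1$, which is immediate.

\section*{Proof of Theorem \ref{theorem}}
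Besides Fubini's theorem and H\"older's inequality, we use two textbook facts \cite[Chapters 6 and 8]{folland}. The Hausdorff--Young inequality says that $\|\hat h\|_s\le\|h\|_{s'}$ for $s\ge2$. The converse of H\"older's inequality says that, on a $\sigma$-finite measure space and for $1\le t<\infty$, the $L^t$ norm of a bounded measurable function $F$, finite or not, is the supremum of $|\int F\varphi|$ over integrable simple functions $\varphi$ with $L^{t'}$ norm at most $1$.

If $p=1$, the theorem follows from $|\hat f|\le\|f\|_1$. Let $p>1$ and put $s=p'/n$, so that $2\le s<\infty$. As $\mu$ is a probability measure, it is enough to treat the largest $q$, for which $qr'=s$.

Let $g$ be a simple Borel function with $\|g\|_{L^{q'}(\mu)}\le1$, and let $u=\widehat{g\mu}$, a bounded function. For any integrable simple function $h$ on $\mathbb R^d$, Fubini's theorem gives
$$\int u^nh\,dx=\int g(\xi_1)\cdots g(\xi_n)\,\hat h(\xi_1+\dots+\xi_n)\,d\mu^{\otimes n}.$$
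The product $g(\xi_1)\cdots g(\xi_n)$ has norm at most $1$ in $L^{q'}(\mu^{\otimes n})$. Hence
\begin{equation}\label{chain}
\Big|\int u^nh\,dx\Big|
\le\Big(\int|\hat h|^q\,d\mu^{*n}\Big)^{1/q}
\le\|w\|_r^{1/q}\,\|\hat h\|_s
\le\|w\|_r^{1/q}\,\|h\|_{s'}.
\end{equation}
Here the first step is H\"older's inequality with \eqref{definition}, the second is H\"older's inequality for $\int|\hat h|^qw$, and the third is Hausdorff--Young. Taking the supremum over $h$, we find $\|u\|_{p'}^n=\|u^n\|_s\le\|w\|_r^{1/q}$. Therefore
$$\Big|\int\hat f g\,d\mu\Big|=\Big|\int fu\,dx\Big|\le\|w\|_r^{1/(nq)}\|f\|_p=\|w\|_r^{r'/p'}\|f\|_p,$$
and the supremum over $g$ gives \eqref{restriction}. \qed

\section*{Appendix}
We make Remark (iii) precise and give one application. Neither statement is used in the proof above.

\begin{proposition}\label{root}
Let $\mu$ be a Borel probability measure on $\mathbb R^d$, and let $1\le q<\infty$ and $1<s<\infty$. If
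$$\|\hat h\|_{L^q(\mu^{*n})}\le A\|h\|_{s'},\qquad\forall h\in\mathcal S(\mathbb R^d),$$
then \eqref{restriction} holds with $p'=ns$ and $C=A^{1/n}$.
\end{proposition}

\begin{proof}
The hypothesis extends to integrable simple $h$, since these can be approximated by Schwartz functions in $L^1$ and $L^{s'}$ simultaneously. Take $g$ and $u$ as above. The first inequality in \eqref{chain} is valid for every $\mu$, and gives $|\int u^nh|\le A\|h\|_{s'}$. Thus $\|u\|_{ns}\le A^{1/n}$, and $|\int\hat fg\,d\mu|\le A^{1/n}\|f\|_p$. Now take the supremum over $g$.
\end{proof}

\begin{proposition}\label{stein-tomas}
Let $\mu$ be a Borel probability measure on $\mathbb R^d$, and let $0<n\beta\le\alpha<d$. Suppose that for some constant $K$,
$$|x|^{\beta}|\hat\mu(x)|^2\le K,\qquad\mu^{*n}(B(x,\rho))\le K\rho^\alpha,\qquad\forall x\in\mathbb R^d,\ \rho>0.$$
Then \eqref{restriction} holds for $q=2$ and $p'\ge2n+4(d-\alpha)/\beta$.
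\end{proposition}

\begin{proof}
We may assume $p>1$. The case $n=1$ is the theorem of \cite{mockenhaupt}, \cite{mitsis}, \cite{bak-seeger}. Since $\widehat{\mu^{*n}}=\hat\mu^n$, that case applies to $\mu^{*n}$ with $n\beta$ in place of $\beta$. It gives the hypothesis of Proposition \ref{root} for $q=2$ and $s=p'/n\ge2+4(d-\alpha)/(n\beta)$.
\end{proof}

\section*{Additional remarks}
(i) The Hausdorff--Young inequality is the only Fourier estimate used for Theorem \ref{theorem}, and any proof must use it or reprove it, up to a constant. Indeed, take $n=1$, $r=\infty$, $q=p'$, let $\mu$ be Lebesgue measure on $[-\frac12,\frac12]^d$, and rescale.

(ii) Pairing a convolution with a test function before applying the Cauchy--Schwarz or H\"older inequality is a familiar device, for instance in multilinear estimates for dispersive equations \cite{tao}. Theorem \ref{theorem} is Chen's, and his proof yields the same constant. The contribution here is the observation that this device, applied on the product measure, removes the convolution estimate from the proof.

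(iii) The comparison in the introduction is with the two arguments in \cite{chen}. The multilinear results of \cite{trainor} and \cite{oliveira-orellana} are cited for context, and we have not examined their proofs.

\end{document}
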